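\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.9in, textwidth=6.7in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\one}{\mathbf{1}}
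\newcommand{\eps}{\varepsilon}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Secondary terms for Tamagawa products]{Secondary terms for Tamagawa products of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono and Tsai found the limiting distribution of the Tamagawa product $\Tam(E)$ of elliptic curves $E/\Q$ ordered by height. We find the next terms, unconditionally. For every complex $s$, the sum of $\Tam(E)^s$ over the curves of height at most $X$ is its main term, plus an oscillating term of size $O(X^{1/2})$, plus an asymptotic series that begins with an explicit multiple of $X^{1/2}(\log X)^{2^s-1}$. It follows that every positive moment approaches its limit from above. It also follows that the distribution converges at the rate $X^{-1/3}$ in total variation, and that this rate is sharp for each individual value of $\Tam(E)$. For integer moments, including the average, the remainder is $O(X^{1/2-\delta})$.
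\end{abstract}

\maketitle

\section{Introduction and statement of results}

An elliptic curve $E/\Q$ has a Tamagawa number $c_p=[E(\Q_p):E_0(\Q_p)]$ at each prime $p$. The product $\Tam(E):=\prod_p c_p$ is one of the factors in the Birch and Swinnerton-Dyer formula, and its limiting distribution is known. To describe it, consider the curves
\[
E=E(a,b):\quad y^2=x^3+ax+b,
\]
with $a,b\in\Z$ and $4a^3+27b^2\neq0$, ordered by $\height(E):=\max\{4|a|^3,27b^2\}$. Let $\NN(X)\asymp X^{5/6}$ count those of height at most $X$, and let $\NN_m(X)$ count those which also have $\Tam(E)=m$. Griffin, Ono and Tsai \cite[Theorem 1.1]{GOT} showed that $\NN_m(X)/\NN(X)$ has a limit $P_{\Tam}(m)$, and that
\[
L_{\Tam}(s):=\sum_{m\geq1}\frac{P_{\Tam}(m)}{m^s}=\prod_p\sum_{c\geq1}\frac{\delta_p(c)}{c^s}.
\]
Here $\delta_p(c)$ is the measure of the set of $(a,b)\in\Z_p^2$ with $c_p(a,b)=c$.

In this paper we determine how these limits are approached. It is convenient to allow general weights.

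\begin{definition}
A {\bf weight of order $\alpha\geq0$} is a function $w:\Z_{\geq1}\to\mathbb{C}$ with $w(1)=1$ and $|w(c)|\leq c^\alpha$. We put
\[
z:=w(2)-1,\qquad S_w(X):=\sum_{\height(E)\leq X}\ \prod_p w(c_p),\qquad \cL(w):=\prod_p\sum_{c\geq1}\delta_p(c)w(c).
\]
\end{definition}

The weight $w(c)=c^{s}$ gives $S_w(X)=\sum\Tam(E)^s$ and $\cL(w)=L_{\Tam}(-s)$. There are two kinds of lower order terms. The first records the dependence of the distribution on the coefficient $a$:
\[
\Theta_w(X):=\frac{2}{\sqrt{27}}\sum_{4|a|^3\leq X}\big(\cL(w;a)-\cL(w)\big),\qquad
\cL(w;a):=\prod_p\int_{\Z_p}w(c_p(a,b))\,db.
\]
The second involves the curves $E(u-3\tau^2,2\tau^3-u\tau)$, which have the point $(\tau,0)$ of order two. We let
\[
\mathfrak S(w):=\prod_p\Big(1-\frac1p\Big)^{z}\int_{\Z_p^2}w\big(c_p(u-3\tau^2,2\tau^3-u\tau)\big)\,d\tau\,du,
\qquad
\kappa:=\frac{8+4\tau_0+4\log(2/\tau_0)}{\sqrt{108}}=1.465\dots,
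\]
where $\tau_0$ is the real root of $\tau^3+3\tau-2$. All of these products converge absolutely.

\begin{theorem}\label{Main}
If $w$ is a weight of order $\alpha$, then $\Theta_w(X)\ll_\alpha1$, and there are constants $C_k(w)\ll_{\alpha,k}1$ such that for every $K\geq1$, as $X\to\infty$,
\[
S_w(X)=\cL(w)\NN(X)+X^{1/2}\Theta_w(X)+X^{1/2}\sum_{k=0}^{K-1}C_k(w)(\log X)^{z-k}+O_{\alpha,K}\big(X^{1/2}(\log X)^{\re z-K}\big).
\]
The leading constant is
\[
C_0(w)=\kappa\,\mathfrak S(w)\,\frac{3^{-z}-4^{-z}}{\Gamma(z+1)}.
\]
If $z$ is a nonnegative integer and $K=z+1$, then the error is $O_\alpha(X^{1/2-\delta})$ for some $\delta=\delta(\alpha)>0$.
\end{theorem}

This gives the exact size of the error in the theorem of Griffin, Ono and Tsai. Let $P(m;a)$ be the measure of the set of $b\in\Zh$ with $\prod_pc_p(a,b)=m$, and put
\[
\Theta_m(X):=\frac{2}{\sqrt{27}}\sum_{4|a|^3\leq X}\big(P(m;a)-P_{\Tam}(m)\big).
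\]

\begin{corollary}\label{Counts} The following hold as $X\to\infty$.
\begin{enumerate}
\item We have $\sum_{m\geq1}|\NN_m(X)-P_{\Tam}(m)\NN(X)|\ll X^{1/2}$.
\item For each $m\geq1$ we have
\[
\NN_m(X)=P_{\Tam}(m)\NN(X)+X^{1/2}\Theta_m(X)+O_m\bigg(\frac{X^{1/2}(\log\log X)^{v_2(m)}}{\log X}\bigg).
\]
\item For each $m\geq1$ we have $\liminf\Theta_m(X)<0<\limsup\Theta_m(X)$. In particular, no single term of the sum in (1) is $o(X^{1/2})$.
\end{enumerate}
\end{corollary}

Thus each proportion oscillates around its limit. The positive moments behave differently. The next corollary is the case $w(c)=c^s$ of Theorem~\ref{Main}.

\begin{corollary}\label{Moments}
For every real $s>0$ there is an explicit $C(s)>0$ such that
\[
\sum_{\height(E)\leq X}\Tam(E)^s-L_{\Tam}(-s)\NN(X)\sim C(s)X^{1/2}(\log X)^{2^s-1}.
\]
Moreover, if $w(c)=c$, then there are constants $C_1$ and $\delta>0$ such that
\[
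\sum_{\height(E)\leq X}\Tam(E)=L_{\Tam}(-1)\NN(X)+X^{1/2}\Big(\frac{\kappa\,\mathfrak S(w)}{12}\log X+C_1+\Theta_w(X)\Big)+O(X^{1/2-\delta}).
\]
\end{corollary}

\begin{example}
Table 3 of \cite{GOT} gives the averages $1.8358$, $1.8291$ and $1.8240$ for $X=10^4$, $10^6$ and $10^8$. All three exceed the limit $L_{\Tam}(-1)=1.8186\dots$ (the corrected value from \cite{ALOSV}). By Corollary~\ref{Moments}, the average exceeds its limit for every sufficiently large $X$.
\end{example}

\begin{remark}
The term $3^{-z}$ in $C_0(w)$ comes from a sum that models the curves with a rational point of order two. There are $\asymp X^{1/2}$ such curves \cite{HS}, and their Tamagawa products are typically large (compare \cite{KLO}). The term $-4^{-z}$ is a negative correction of the same order. For the average, it cancels three quarters of the first term.
\end{remark}

\begin{remark}
Our $\delta$ is small, and we have not computed it. Square root cancellation would suggest a remainder $O(X^{5/12+\eps})$ for the average. We do not prove this.
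\end{remark}

We briefly describe earlier work. Cremona and Sadek \cite{CS} computed local densities for long Weierstrass models, and Choi, Li, Panidapu and Siegel \cite{CLPS} extended \cite{GOT} to number fields. Angdinata, Lau, Ono, Swaminathan and Vemulapalli \cite{ALOSV} corrected some of the values $\delta_p(c)$, obtained joint limit laws from weights bounded by $1$, and computed the moments of the limiting distribution. The main theorems of these papers are limit statements. The closest error terms that we know concern the related count of curves with $4a^3+27b^2$ squarefree. For this count, Baier and Browning \cite{BB} obtained $O(X^{7/12+\eps})$, and Baier \cite{Baier} obtained $O(X^{46/81+\eps})$ for a smoothed version under the Generalized Riemann Hypothesis. Theorem~\ref{Main} requires an error below $X^{1/2}$.

Our starting point is the method of \cite{BB}, which consists of Poisson summation, reciprocity, and a second Poisson summation. We also use Baier's observation \cite{Baier} that the resulting phase is linear in the modulus. Lemmas~\ref{Poisson} and \ref{Explicit} are adelic forms of these ideas. The use of cubic forms to control large square factors of the discriminant follows Shankar, Shankar and Wang \cite{SSW}. The main new steps are Proposition~\ref{Critical}, which extracts a second main term from the moduli near $X^{1/3}$, and Lemma~\ref{Tail}, which treats large cube factors.

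Section~\ref{SecTate} uses Tate's algorithm to split the weight into periodic pieces. Section~\ref{SecSum} develops a summation formula for these pieces. Section~\ref{SecProofs} contains the proofs of Theorem~\ref{Main} and Corollary~\ref{Counts}.

\section{Tate's algorithm and cubic forms}\label{SecTate}

We identify $(a,b)$ with $f=x^3+ax+b$ and write $\Delta:=4a^3+27b^2$. We put $X=108H^6$, so that the height condition reads $|a|\leq3H^2$, $|b|\leq2H^3$. Implied constants may depend on $\alpha$ and on $\eps>0$, which can change from line to line. Functions on $\Z_p^k$ or $\Zh^k$ are extended by zero, and $[\,\cdot\,]$ is the indicator of a condition.

\subsection{Cubic forms}
Given $n\geq1$ and $F(Y)=nY^3+3tY^2+uY+v$, define $f_F$ by $f_F(nY+t)=n^2F(Y)$. Explicitly,
\begin{equation}\label{fF}
f_F=(nu-3t^2,\ n^2v-ntu+2t^3),\qquad -\Delta/n^2=\disc F\equiv9t^2(u^2-12tv)\pmod n.
\end{equation}
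If $\theta(t,u,v)$ is periodic on $\Zh^3$ and invariant under $F(Y)\mapsto F(Y+1)$, we let
\[
\nu_{n,\theta}(f):=\sum_{t\bmod n}\theta\big(t,f'(t)/n,f(t)/n^2\big).
\]
For fixed $t$, the map $f\mapsto(f'(t),f(t))$ preserves measure. Hence, for any continuous $h$,
\begin{equation}\label{Unfold}
\int\nu_{n,\theta}(f)h(f)\,df=n^{-2}\int\theta(t,u,v)h(f_F)\,dt\,du\,dv.
\end{equation}
We write $\nu_n$ when $\theta=1$. If $r\mid n$ is squarefree and prime to $6n/r$, we write $\mu_{n,r}$ when $\theta=[r\mid u^2-12tv]$. The same definitions apply over $\Z_p$, and $\nu_n$ and $\mu_{n,r}$ are products of their local versions. A cubic has at most one multiple root, so $\nu_p$ takes only the values $0$ and $1$.

\subsection{Pieces at a prime}
Let $f\in\Z_p^2$ have $\Delta\neq0$. Let $i(f)$ be the largest $i$ for which $f^\flat:=(a/p^{2i},b/p^{3i})$ is integral, and let $j(f)$ be the largest $j$ with $\nu_{p^j}(f^\flat)\neq0$. We define three types of functions on $\Z_p^2$, which we call the {\it pieces at $p$}.

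\smallskip\noindent
{\bf Type 1} ($p\geq5$). This is $z\nu_p$.

\smallskip\noindent
{\bf Type 2} ($p\geq5$, $j\geq1$). This is $\nu_{p^j,\theta_j}$, with $\theta_j$ as follows. Suppose that $p\nmid t$. For $e\geq2$, let $w_e(t):=w(e)$ if $3t$ is a square modulo $p$, and $w_e(t):=w(\gcd(2,e))$ otherwise. Put $w_1:=w_2$ and
\[
\theta_j:=w_{2j}(t)-w_{2j-1}(t)+\big(w_{2j+1}(t)-w_{2j}(t)\big)[p\mid u^2-12tv].
\]
For $p\mid t$ we put $\theta_j:=0$, except that $\theta_1:=w\big(2+\leg vp\big)-w(2)$ when $p\mid u$ and $p\nmid v$.

\smallskip\noindent
{\bf Type 3} ($i,j\geq0$, with $i\geq1$ if $p\geq5$). This function is supported where $\Delta\neq0$, $i(f)=i$ and $j(f)=j$. There it equals $w(c_p)-w(2)$ if $p\geq5$, and $w(c_p)-1$ if $p\leq3$. We put $P:=p^{2j+2}$ if $p\geq5$, and $P:=p^{2j+C}$ if $p\leq3$, where $C$ is a large absolute integer.

\smallskip
Table~\ref{Parameters} attaches parameters to each piece. The {\it majorant} of a piece is $\mu(a,b):=\mu_{n,r}(a/d^2,b/d^3)$.

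\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|c|c|c|}\hline
Type & $d$ & $n$ & $r$ & $B$ & $L$ & $\beta$\\ \hline\hline
1 & $1$ & $p$ & $1$ & $p^2$ & $p^2$ & $p^{-1}$\\ \hline
2, $j=1$ & $1$ & $p$ & $p$ & $p^3$ & $p^4$ & $p^{-3/2}$\\ \hline
2, $j\geq2$ & $1$ & $p^j$ & $1$ & $p^{2j+1}$ & $p^{2j+2}$ & $p^{1/2-j}$\\ \hline
3 & $p^i$ & $p^j$ & $1$ & $p^{3i}P$ & $p^{4i}P^2$ & $p^{-(5i+2j)/3}$\\ \hline
\end{tabular}
\medskip
\caption{Parameters of the pieces}\label{Parameters}
\end{table}

\begin{lemma}\label{Pieces} For every prime $p$, the following hold.
\begin{enumerate}
\item If $\Delta\neq0$, then $w(c_p(f))=1+\sum\varphi(f)$, where $\varphi$ runs over the pieces at $p$.
\item A piece of type 3 has the form $\varphi'(a/d^2,b/d^3)$, where $\varphi'$ has period $P$ on $\Z_p^2$.
\item Each piece has period $B$, is invariant under $(a,b)\mapsto(\lambda^4a,\lambda^6b)$ for $\lambda\in\Z_p^\times$, and satisfies $|\varphi|\ll(v_p(n)+2)^\alpha\mu$.
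\end{enumerate}
\end{lemma}

\begin{proof}
For $p\geq5$ we use the form of Tate's algorithm in \cite[\S2.1]{GOT}.

Claim (1) is clear for $p\leq3$, so let $p\geq5$. If $i(f)\geq1$, then $\nu_p(f)=1$ and the pieces of type 2 vanish, so the claim holds. Suppose that $i(f)=0$. For the Kodaira types $I_0$, $I_1$ and $II$, we have $c_p=1$ and all pieces vanish. For $III$ and $IV$ only $n=p$ and $t=0$ occur, and $(a,b)=(pu,p^2v)$. Here $c_p=2$ if $p\nmid u$, and $c_p=2+\leg vp$ otherwise, as required. For $I_e$ with $e\geq2$, exactly one class $t\bmod p^j$ occurs for each $j\leq e/2$, namely $t=-3b/2a$. By (\ref{fF}), we have $e>2j$ if and only if $p\mid u^2-12tv$. The sum therefore telescopes to $w_e(t)=w(c_p)$.

For (2), note that the condition $j(f)=j$ depends only on $f^\flat\bmod p^{2j+2}$. This class also detects that $i(f^\flat)=0$, which is automatic when $j=0$. The curve given by $f$ is isomorphic to the curve given by $f^\flat$ or to its twist by $p$, according to the parity of $i$. Let $p\geq5$. If $f^\flat$ has type $I_e$, then $j=\lfloor e/2\rfloor$, and $f^\flat\bmod p^{e+1}$ determines both Tamagawa numbers. For type $II$ we have $j=0$, and $f^\flat\bmod p^2$ suffices. For types $III$ and $IV$ we have $j=1$, and $f^\flat\bmod p^3$ suffices.

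For any $p$, Tate's algorithm \cite[\S IV.9]{Sil} inspects an integral equation only modulo $p^{v_p(\Delta)+O(1)}$. So for $p\leq3$ it is enough to show that $v_p(\Delta)\leq2j(f)+O(1)$ when $i(f)=0$. If $v_p(\Delta)$ is large, then $v_p(4a^3)=v_p(27b^2)=O(1)$. The number $t=-3b/2a$ has $f'(t)=\Delta/4a^2$ and $f(t)=-b\Delta/8a^3$, and it is integral because $3t^2=f'(t)-a$. This gives the inequality.

Claim (3) follows from (2), the definitions, and the bound $c_p\leq2j(f)+O(1)$.
\end{proof}

\subsection{Global pieces}
From now on, a {\it piece} $\varphi$ is a finite product of pieces at distinct primes. The empty product is allowed. We extend the parameters and the majorant multiplicatively. Let $q$ be the product of the primes at which $\varphi$ has type 1, so that $\varphi=z^{\omega(q)}\nu_q\rho$, where $\rho$ is the product of the remaining factors. Put
\[
\sigma:=\frac1{d^5n^2r}=\int\mu,\qquad\Lambda:=d^2nr,\qquad L_0:=L/q^2.
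\]
Lemma~\ref{Pieces} gives $|\varphi|\ll L^\eps\mu$. For $f\in\Z^2$ with $\Delta\neq0$, it also gives
\begin{equation}\label{Expansion}
\prod_pw(c_p(f))=\sum_\varphi\varphi(f),\qquad\sum_\varphi|\varphi(f)|\ll|\Delta|^\eps.
\end{equation}
From Table~\ref{Parameters} we read off $\Lambda^2\leq L\ll\Lambda^4$ and $\max\{\sigma^{1/2},\Lambda^{-1}\}\leq\beta$. Taking Euler products, we also find that
\begin{equation}\label{Sums}
\sum_\varphi\sigma L^{1/2-\eps}\ll1,\qquad\sum_\varphi\beta q^{-\eps}L_0^{1/20}\ll1.
\end{equation}

We have $\int\nu_n(a,b)\,db=n^{-2}\#\{t\bmod n:n\mid3t^2+a\}$. This is $\ll n^{\eps-2}\gcd(a,n)^{1/2}$ in general, and it is at most $2p^{-2}$ when $n=p\geq5$. Moreover, $\int\mu_{p,p}(a,b)\,db\leq2p^{-3}$ if $p\nmid a$. Hence $\int\mu_{n,r}(a,b)\,db\ll n^\eps\gcd(a,n/q)/n^2r$. For any interval $\mathcal I$ of length $\ell$, it follows that
\begin{equation}\label{Axis}
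\sum_{a\in\mathcal I}\int_{\Zh}\mu(a,b)\,db\ll n^\eps\Big(\ell\sigma+\frac1{q\Lambda}\Big).
\end{equation}
This also holds, with $d=q=1$, for every $\mu_{n,r}$.

\section{A summation formula}\label{SecSum}

\subsection{The formula}
Let $\psi=\prod\psi_v$ be the standard character of $\A/\Q$. Thus $\psi_\infty(x)=e(x):=e^{2\pi ix}$, and $\psi_{\fin}(x)=e(-x)$ for $x\in\Q$. Van der Corput's lemma and Hua's bound \cite{Hua} for complete sums to prime power moduli give
\begin{equation}\label{Cubic}
\int_{|\tau|_v\leq R}\psi_v(\eta\tau^3+\eta'\tau^2+\eta''\tau)\,d\tau\ll|\eta|_v^{-1/3},
\end{equation}
with an absolute constant. For a bounded function $\Phi$ of compact support on $\Q_v^2$, and $\eta\neq0$, put
\[
I_v(\Phi;\eta,m):=\int_{\Q_v}\int_{\Q_v^2}\Phi(f)\,\psi_v\big(\eta f(\tau)+m\tau/\eta\big)\,df\,d\tau.
\]
The outer integral is a limit over balls. We define $I_{\fin}$ in the same way over the finite adeles.

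Let $\one$ be the indicator function of $[-3,3]\times[-2,2]$. A {\it cutoff of width} $\gamma\in(0,1]$ is a function $W(a,b)=W_1(a)W_2(b)$ of the following kind. The $W_i$ are smooth, even and nonincreasing on $[0,\infty)$, their $k$th derivatives are $O_k(\gamma^{-k})$, and they agree with the two factors of $\one$ at distance at least $\gamma$ from the endpoints. Put $W_H(a,b):=W(a/H^2,b/H^3)$, so that $I_\infty(W_H;\eta,m)=H^6I_\infty(W;H^3\eta,H^4m)$. For a periodic function $\varphi$ on $\Zh^2$, we let
\begin{gather*}
\cS(\varphi,W):=\sum_{f\in\Z^2}\varphi(f)W_H(f),\qquad
\cA(\varphi,W):=\sum_{a\in\Z}\int_{\Zh}\varphi(a,b)\,db\int_\R W_H(a,b)\,db,\\
\cT_m(\varphi,W):=\sum_{\eta\in\Q^\times}I_\infty(W_H;\eta,m)I_{\fin}(\varphi;\eta,m).
\end{gather*}

\begin{lemma}\label{Poisson}
If $W$ is a cutoff, then $\cS(\varphi,W)=\cA(\varphi,W)+\sum_{m\in\Q}\cT_m(\varphi,W)$.
\end{lemma}

\begin{proof}
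Let $\Phi=W_H\otimes\varphi$. Poisson summation gives $\cS=\sum_{\xi,\eta\in\Q}\widehat\Phi(\xi,\eta)$, and the terms with $\eta=0$ sum to $\cA$. For $\eta\neq0$ write $\xi=\eta\tau$. As $\psi(\eta\tau^3)=1$, we have $\widehat\Phi(\eta\tau,\eta)=\int\Phi(f)\psi(\eta f(\tau))\,df$. The right side is a Schwartz--Bruhat function of $\tau\in\A$, and we apply Poisson summation to it. The resulting double sum converges absolutely, by Lemma~\ref{Explicit} and (\ref{Arch3}) below.
\end{proof}

\begin{lemma}\label{Explicit}
Let $\theta$ have period $P$, and put $\widehat\theta(k,j,l):=\int\theta(t,u,v)\psi_{\fin}((kv+ju+lt)/P)\,dt\,du\,dv$. Then $I_{\fin}(\nu_{n,\theta};\eta,m)$ vanishes unless $k:=Pn^2\eta$ and $N:=P^2n^2m$ are integers. In that case it equals
\[
n^{-3}\sum_{\substack{j\bmod k\\ k\mid3j^2+N}}\widehat\theta\Big(k,j,\frac{3j^2+N}{k}\Big)\,e\Big(-\frac{n(j^3+Nj)}{Pk^2}\Big).
\]
The analogous formula holds over each $\Q_p$.
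\end{lemma}

\begin{proof}
Use (\ref{Unfold}) and substitute $\tau=t+ny$. This gives
\begin{equation}\label{yIntegral}
I_{\fin}=n^{-3}\int_{\A_{\fin}}\int\theta(t,u,v)\,\psi_{\fin}\big(\eta f_F(\tau)+m\tau/\eta\big)\,dt\,du\,dv\,dy.
\end{equation}
The phase is $P^{-1}\big(kv+kyu+(3ky^2+N/k)t+n(ky^3+Ny/k)\big)$. So the inner integral vanishes unless $k$, $j=ky$ and $l=3ky^2+N/k$ are integral, and then $N=kl-3j^2$ is integral too. By the invariance of $\theta$, the inner integral depends only on the class of $y$ in $\A_{\fin}/\Zh=\Q/\Z$. Summing over these classes gives the formula.
\end{proof}

Let $\varrho(k)$ be the maximum, over $N$, of the number of terms in this sum. Then $\varrho$ is multiplicative and $\varrho(p^e)\ll p^{\lfloor e/2\rfloor}$, so that $\sum_{k\leq K}\varrho(k)\ll K^{1+\eps}$.

At the real place we use the Airy integral $\Upsilon(y):=\int_\R e(\tau^3+y\tau)\,d\tau$. It is $O((1+|y|)^{-1/4})$, and it has a bounded primitive. Integrating first in $\tau$, or first in $f$, we get
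\begin{equation}\label{Airy}
I_\infty(W;\eta,m)=\frac{\widehat W_2(\eta)}{|\eta|^{1/3}}\int W_1(a)\,\Upsilon\big(|\eta|^{2/3}(a+m/\eta^2)\big)\,da
=\frac1{|\eta|}\int\widehat W(\xi,\eta)\,e\Big(\frac{\xi^3+m\xi}{\eta^2}\Big)\,d\xi.
\end{equation}
For a cutoff of width $\gamma$, these expressions give
\begin{align}
I_\infty(W;\eta,m)&\ll(1+|\eta|)^{-1}(\eta^2+|m|)^{-1/4},\label{Arch1}\\
I_\infty(W-\one;\eta,0)&\ll|\eta|^{-1/2}\min\{\gamma,|\eta|^{-1}\},\label{Arch2}\\
I_\infty(W;\eta,m)&\ll_K(\gamma|\eta|)^{-1}(1+\gamma|\eta|+\gamma^2|m|)^{-K}.\label{Arch3}
\end{align}
The first two bounds come from the first expression. For the third, split the second expression smoothly. Where $|\xi|\geq|m|^{1/2}/4$, use the decay of $\widehat W$. Where $|\xi|\leq|m|^{1/2}/2$, each integration by parts gains a factor $\eta^2/|m|$.

\begin{lemma}\label{Bounds}
Let $W$ be a cutoff of width $\gamma$, and let $(\varphi,L,\beta)$ be one of the following:
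\begin{enumerate}
\item a piece, with its parameters;
\item the majorant of a piece, with the same $\beta$ and with $L$ replaced by $\Lambda^2$;
\item $\rho\nu_q$, where $|\rho|\leq1$ has period $P$, with $L=P^2q^2$ and $\beta=P/q$.
\end{enumerate}
Assume that $L,\gamma^{-1}\leq H^{O(1)}$. Then $\cT_m(\varphi,W)=0$ unless $Lm\in\Z$, and
\[
\cT_m(\varphi,W)\ll H^{3+\eps}\beta(1+H^4|m|)^{-1/5},\qquad\cT_0(\varphi,W-\one)\ll H^{3+\eps}\beta\gamma^{1/2}.
\]
The terms with $\gamma^2H^4|m|>H^\eps$ contribute $O_K(H^{-K})$ in total, for every $K$.
\end{lemma}

\begin{proof}
We claim that for a piece at $p$, the integral $I_p$ vanishes unless $k=B\eta$ and $Lm$ lie in $\Z_p$, and that
\begin{equation}\label{LocalBound}
I_p(\varphi;\eta,m)\ll L^\eps\beta B^{-1}|k|_p^{-5/6}.
\end{equation}
For type 1, this is immediate from Lemma~\ref{Explicit}.

For type 2 we have $\widehat\theta_j\ll L^\eps/r$ trivially, which suffices when $p\mid k$. Suppose that $p\nmid k$. The part of $\theta_j$ that depends only on $t$ then contributes nothing, and the part with $p\mid t$ is supported on a set of measure at most $p^{-2}$. In the remaining part we substitute $v\equiv u^2/12t$, and the sum over $u$ is a quadratic Gauss sum. So $\widehat\theta_j\ll L^\eps p^{-3/2}$, which gives (\ref{LocalBound}).

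For type 3 we have $I_p(\varphi;\eta,m)=d^{-6}I_p(\varphi';d^3\eta,d^4m)$, and $\varphi'=\nu_{1,\theta}$ with $\theta=\varphi'(f_F)$. In the variables $(t,f)$, the integral $\widehat\theta$ has a cubic phase in $t$ with leading coefficient $k/P$. As $\int|\varphi'|\ll L^\eps n^{-2}$, (\ref{Cubic}) gives $\widehat\theta\ll L^\eps n^{-2}P^{-1/3}|k|_p^{-1/3}$. The claim follows because $d^{-3}n^{-2}P^{2/3}\ll\beta$.

The same arguments apply to majorants, with $(B,L)$ replaced by $(d^3n^2r,\Lambda^2)$. When $r=1$, only the case $\theta=1$ of Lemma~\ref{Explicit} is needed. In case (3) we use Lemma~\ref{Explicit} with $B=Pq^2$ and $|\widehat\theta|\leq1$. In every case, we find that
\[
\sum_{0<|k|\leq K}|I_{\fin}(\varphi;k/B,m)|\ll H^\eps\beta B^{-1}K^{1+\eps}.
\]
The lemma follows from (\ref{Arch1})--(\ref{Arch3}) by partial summation.
\end{proof}

To pass to the sharp cutoff, we use cutoffs $W^\pm$ of width $\gamma$ with $W^-_H\leq\one_H\leq W^+_H$ on $\Z\times\R$. We arrange that $W_1^+(a/H^2)\neq W_1^-(a/H^2)$ for only $O(\gamma H^2)$ integers $a$. If $\gamma H^2<1/2$, this is done by taking $W_1^+=W_1^-$, with the transition on a side of $3$ where it avoids $H^{-2}\Z$. If $|\varphi|\leq\mu$, then
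\begin{equation}\label{Sandwich}
|\cS(\varphi,\one-W^-)|\leq\cS(\mu,W^+-W^-),\qquad|\cA(\varphi,\one-W^-)|\leq\cA(\mu,W^+-W^-).
\end{equation}

\subsection{Reducible polynomials}
The polynomial $f_{\tau,u}:=(u-3\tau^2,2\tau^3-u\tau)$ has $f(\tau)=0$, $f'(\tau)=u$ and $\Delta=u^2(4u-9\tau^2)$. Put
\[
G_v(\Phi;u):=\int\Phi(f_{\tau,u})\,d\tau,\qquad
J_v(\Phi;\eta,\xi):=\iint\Phi(f)\psi_v\big(\eta f(\tau)+\xi f'(\tau)\big)\,df\,d\tau.
\]
If $m=-3\xi^2$ and $\tau'=\tau-\xi/\eta$, then
\begin{equation}\label{Shift}
\eta f(\tau)+m\tau/\eta=\eta f(\tau')+\xi f'(\tau')-2\xi^3/\eta^2,
\end{equation}
and so $J_v(\Phi;\eta,\xi)=\psi_v(2\xi^3/\eta^2)I_v(\Phi;\eta,-3\xi^2)$. For all the functions $\Phi$ that we use, including $\one$, we have
\begin{equation}\label{Inversion}
\int_{\Q_v}J_v(\Phi;\eta,\xi)\,d\eta=\widehat G_v(\Phi;\xi):=\int G_v(\Phi;u)\psi_v(\xi u)\,du.
\end{equation}
Indeed, when $\tau$ is restricted to a ball, this is Fourier inversion at $0$ for the continuous function $c\mapsto\iint\Phi(a,c-\tau^3-a\tau)\psi_v(\xi(3\tau^2+a))\,da\,d\tau$. The restriction is removed by dominated convergence, using (\ref{Cubic}) and the decay of the Fourier transform in $b$.

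Given $\varphi$ and $W$, write $G(u):=G_\infty(W_H;u)G_{\fin}(\varphi;u)$, and define $\widehat G(\xi)$ in the same way. We let
\[
\cR_1(\varphi,W):=\sum_{u\in\Z\setminus\{0\}}G(u),\qquad\cR_2(\varphi,W):=\cT_0(\varphi,W)-\widehat G(0).
\]
We omit $W$ from the notation when $W=\one$. Let $\cS^*(\varphi)$ be the part of $\cS(\varphi)$ with $\Delta\neq0$. The quantity to be bounded is
\[
\cE(\varphi):=\cS^*(\varphi)-\cA(\varphi)-\cR_1(\varphi)-\cR_2(\varphi).
\]

We record some properties of $G_v$. The function $G_\infty(\one;u)$ is bounded and semialgebraic with compact support, so it has bounded variation. A monic polynomial of degree two or three is $O(\gamma)$ only on a set of measure $O(\gamma^{1/3})$. Therefore
\begin{equation}\label{Holder}
G_\infty(W-\one;u)\ll\gamma^{1/3},\qquad G_\infty(\one;u+\gamma)-G_\infty(\one;u)\ll\gamma^{1/3}.
\end{equation}
For $p\geq5$, we have
\begin{equation}\label{Gp}
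G_p(\nu_p;u)=1\ \text{ if }p\mid u,\qquad G_p(\nu_p;u)=\Big(1+\leg up\Big)p^{-2}\ \text{ if }p\nmid u.
\end{equation}

\subsection{Moduli near $H^2$}
In this subsection $\rho$ is any function of period $P$ with $|\rho|\leq1$, and $\sum^*$ runs over squarefree $q$ prime to $6P$.

\begin{proposition}\label{Critical}
There is an absolute constant $0<c<1/100$ with the following property. Put $T:=H^c$. If $P\leq T$ and $W$ has width $1/T$, then, with $\varphi=\rho\nu_q$,
\[
\sideset{}{^*}\sum_{H^2/T\leq q\leq H^2T}\Big|\sum_{m\neq0}\cT_m(\varphi,W)-\sum_{\xi\in\Q^\times}\widehat G(\xi)\Big|\ll\frac{H^3}{T}.
\]
\end{proposition}

\begin{proof}
Put $V:=H^{1/10}$ and $Y:=H^{c'}$, where $c'>c$ is small. We write $\preccurlyeq$ for a bound that holds up to a factor $Y^{O(1)}H^\eps$. All exponents $O(1)$ in this proof are absolute.

\smallskip\noindent
{\bf Step 1} (truncation). We have $\varphi=\nu_{q,\theta}$, where $\theta=\rho(f_F)$ depends on $q$ only modulo $P$. By Lemma~\ref{Explicit}, the first sum runs over triples $(k,j\bmod k,N)$ with $kN\neq0$ and $l:=(3j^2+N)/k\in\Z$. The term of such a triple is
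\begin{equation}\label{Term}
\widehat\theta(k,j,l)\,e\Big(-\frac{q(j^3+Nj)}{Pk^2}\Big)\cdot q^{-3}I_\infty\Big(W_H;\frac k{Pq^2},\frac N{P^2q^2}\Big).
\end{equation}
By (\ref{Gp}), the function $G_{\fin}$ has period $Pq$. So the second sum runs over $\xi=g/Pq$, with $g$ a nonzero integer. By (\ref{Arch3}) and the decay of $\widehat G_\infty$, we may assume that $|N|\leq T^7$ and $3g^2\leq T^7$. By (\ref{Arch1}), we may also assume that $H/Y\leq|k|\leq HY$, at a total cost of
\begin{equation}\label{Cost}
O\big(H^{3+\eps}T^{O(1)}Y^{-1/2}\big).
\end{equation}
In this range, the second expression in (\ref{Airy}) shows that the factor $q^{-3}I_\infty$ has size and total variation $\preccurlyeq1$, both in $q$ and in $k$. The same holds for $q^{-3}J_\infty(W_H;k/Pq^2,g/Pq)$. Each pair $(k,N)$ admits $\ll|k|^\eps|N|^{1/2}\preccurlyeq1$ values of $j$.

Call a triple {\it major} if there is an integer $g$ such that $N=-3g^2$ and $x:=(j-g)/k$ has denominator at most $V$. Such a $g$ is unique, because $0<|2g/k|<V^{-2}$. Call the other triples {\it minor}.

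\smallskip\noindent
{\bf Step 2} (major triples). Apply (\ref{Shift}) both in (\ref{yIntegral}) and at the real place. The rational number $2\xi^3/\eta^2$ drops out, and (\ref{Term}) becomes
\[
\Omega(k,x,g)\cdot q^{-3}J_\infty\Big(W_H;\frac k{Pq^2},\frac g{Pq}\Big),\qquad
\Omega(k,x,g):=\int\theta\,\psi_{\fin}\Big(\frac{kF(x)+gF'(x)}P\Big)\,dt\,du\,dv.
\]
Now $\Omega$ vanishes unless $kx+g$ and $3kx^2+6gx$ are integers, that is, unless $(k,x,g)$ comes from a triple. So we may sum independently over $k$, over $g$, and over $x\in\Q/\Z$ of denominator at most $V$.

As a function of $k$, the factor $\Omega$ is bounded by $1$ and has period at most $PV^3$. By Fourier inversion in $v$, its mean is $P^{-1}\Omega_0(x,g)$, where
\[
\Omega_0(x,g):=\int\theta(t,u,-qx^3-3tx^2-ux)\,\psi_{\fin}\big(gF'(x)/P\big)\,dt\,du.
\]
By partial summation, the sum over $k$ equals $q^{-1}\Omega_0(x,g)\int J_\infty(W_H;\eta,g/Pq)\,d\eta$, with an error $\preccurlyeq V^3$. The integral is over the range of $\eta=k/Pq^2$. Summed over $q$, $x$ and $g$, these errors are $\preccurlyeq H^2V^5=H^{5/2}$.

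The integrand of $\Omega_0$ is supported on integral $F$ with $F(x)=0$. So $\Omega_0=0$ unless the denominator $y$ of $x$ divides $q$. In that case $t$ lies in one class modulo $y^2$ for each $u$, and so $|\Omega_0|\leq y^{-2}$. It follows that $\sum_x|\Omega_0|\ll q^\eps$, and that the terms with $y>V$ contribute $O(q^\eps/V)$ to this sum. By (\ref{Arch1}) and (\ref{Inversion}), we may therefore replace the $\eta$-integral by $\widehat G_\infty(W_H;g/Pq)$ at the cost (\ref{Cost}). We may then extend the sum to all $x\in\Q/\Z$, at a cost $\preccurlyeq H^3/V$.

The complete sum over $x$ is an integral over $\A_{\fin}$. For fixed $t$, substitute $\tau=t+qx$ and $u_1=qF'(x)$, so that $f_F=f_{\tau,u_1}$ and $dx\,du=q^2\,d\tau\,du_1$. The integral of $\theta$ over $t$ is then $\varphi(f_{\tau,u_1})/q$. Hence
\[
\sum_{x\in\Q/\Z}\Omega_0(x,g)=q\,\widehat G_{\fin}(\varphi;g/Pq).
\]
Thus the major triples give $\sum_{\xi\neq0}\widehat G(\xi)$, up to the errors just listed.

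\smallskip\noindent
{\bf Step 3} (minor triples). Fix $N$, and attach to each triple the point $\vartheta:=(j^3+Nj)/k^2\in\R/\Z$. We claim that an interval of length $H^{-2}$ contains the points of $\preccurlyeq HV^{-1/2}$ minor triples. This is a spacing estimate in the spirit of Fouvry and Iwaniec \cite{FI}.

Let $\vartheta_0$ be an endpoint of the interval. Choose coprime integers $a_0,b_0$ with $1\leq b_0\leq H$ and $|b_0\vartheta_0-a_0|\leq1/H$. For a point in the interval, choose $M\equiv j^3+Nj\pmod{k^2}$ with $|M/k^2-\vartheta_0|\leq H^{-2}$. Put $h:=b_0M-a_0k^2$, so that $|h|\leq2k^2/H$. The identity
\[
27(j^3+Nj)^2+4N^3=(3j^2+N)^2(3j^2+4N)
\]
shows that
\[
27h^2+4N^3b_0^2=Dk^2
\]
for an integer $D$, and the sizes above give $|D|\preccurlyeq1$. For each $D\neq0$, this equation of Pell type has $O(H^\eps)$ solutions $(h,k)$ of size $H^{O(1)}$, by the divisor bound in a quadratic field (as in \cite{Est}). So the case $D\neq0$ gives $\preccurlyeq1$ triples.

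If $D=0$, then $N=-3g^2$ for an integer $g$, whose sign we choose so that $h=-2g^3b_0$. Put $x=(j-g)/k$. Then
\[
\frac{a_0}{b_0}=\frac{M+2g^3}{k^2}\equiv kx^3+3gx^2\pmod1,\qquad3(kx^3+3gx^2)=3gx^2+lx.
\]
So $b_0(3gx^2+lx)$ is an integer, and the denominator of $x$ divides $3gb_0$. As the triple is minor, we get $b_0>V/3|g|$. We also have $b_0\mid k^2$, so $k$ is a multiple of a fixed integer that is at least $b_0^{1/2}$. This proves the claim.

Now fix $q$ modulo $P$. There are $\preccurlyeq H$ triples. Expanding the square and summing over $q$ by parts, we get
\[
\sum_q\Big|\sum_{\text{minor}}(\ref{Term})\Big|^2\preccurlyeq\sum_{\vartheta,\vartheta'}\min\{H^2,\|\vartheta-\vartheta'\|^{-1}\}\preccurlyeq H^4V^{-1/2}.
\]
Here we have dropped the condition that $q$ is squarefree, by positivity. By the Cauchy--Schwarz inequality, the minor triples contribute $\preccurlyeq H^3V^{-1/4}$.

The total error is (\ref{Cost}) plus $O(Y^{O(1)}H^{3-1/40+\eps})$. We choose $c'$ small, and then $c$ small in terms of $c'$.
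\end{proof}

\begin{corollary}\label{SmallRho}
Put $U:=T^{1/40}$. If $P\leq U$, then $\sum^*_{q\leq H^2U}|\cE(\rho\nu_q)|\ll H^{3+\eps}/U$.
\end{corollary}

\begin{proof}
We use (\ref{Sandwich}) with $\mu=\nu_q$, and we apply Lemma~\ref{Poisson} to $(\rho\nu_q,W^-)$ and to $(\nu_q,W^\pm)$. By Lemma~\ref{Bounds} and the bound $\int\nu_q\,db\ll q^{\eps-2}$, replacing $W^\pm$ by $\one$ in $\cA$ and $\cT_0$ costs
\begin{equation}\label{Unsmooth}
O\big(H^{5+\eps}\gamma q^{-2}+H^{3+\eps}P\gamma^{1/2}q^{-1}\big).
\end{equation}

\smallskip\noindent
{\bf Case 1} ($q\leq H^2/U^{20}$). Take $\gamma=q/(H^2U)$. Then (\ref{Unsmooth}) is $O(H^{3+\eps}/qU)$, and Lemma~\ref{Bounds} gives
\[
\sum_{m\neq0}|\cT_m|\ll H^{3+\eps}\cdot\frac Pq\cdot P^2U^2\cdot\Big(\frac{Pq}{H^2}\Big)^{2/5}\ll\frac{H^{3+\eps}}{qU}.
\]
Hence $\cS=\cA+\cT_0+O(H^{3+\eps}/qU)$ for $W=\one$. The singular polynomials are the $f_{\tau,0}$ with $\tau\in\Z$, so $\cS-\cS^*\ll H$. By (\ref{Gp}), the sum of $|G_{\fin}|$ over a period is $O(Pq^\eps)$. Since $G_\infty(\one_H;u)$ has variation $O(H)$, we get $\cR_1-\widehat G(0)\ll PH^{1+\eps}$. Summing these errors over $q$ gives the required bound.

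\smallskip\noindent
{\bf Case 2} ($q>H^2/U^{20}$). Take $\gamma=1/T=U^{-40}$, so that the sum of (\ref{Unsmooth}) over $q$ is acceptable. For smooth $W$ we have $\sum_\xi\widehat G(\xi)=\sum_uG(u)$. So Proposition~\ref{Critical}, applied to $\rho$ and to $1$, says that $\cS=\cA+\cR_1+\cR_2+G(0)$ for our three pairs, with total error $O(H^3/T)$. By (\ref{Holder}) and (\ref{Gp}), replacing $W^\pm$ by $\one$ in $\sum_uG(u)$ and $\widehat G(0)$ costs $O(H^{1+\eps}\gamma^{1/3}(1+H^2/q))$ for each $q$, which is acceptable. Finally, $\nu_q(f_{\tau,0})=1$, and so $\cS-\cS^*=G(0)+O(P)$ for $W=\one$.
\end{proof}

\subsection{Large moduli}
We need two published estimates. The first is that there are $O(D)$ classes of integral binary cubic forms with $0<|\disc|\leq D$ under $\mathrm{SL}_2(\Z)$ \cite{Shi}. The second is Heath-Brown's bound \cite[Corollary 4]{HB}: if $|a_g|,|b_N|\leq1$, then
\begin{equation}\label{HB}
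\sum_{\substack{g\leq g_0\\ g\ \mathrm{odd}}}\ \sum_{1\leq N\leq N_0}a_gb_N\leg Ng\ll(g_0N_0)^\eps\big(g_0N_0^{1/2}+g_0^{1/2}N_0\big).
\end{equation}

\begin{lemma}\label{Tail}
Let $H,Z\geq1$. Consider the integral $F=nY^3+3tY^2+uY+v$ for which there is a squarefree $r\mid n$, prime to $6n/r$, with
\[
r\mid u^2-12tv,\qquad\gcd(r,t,u,v)=1,\qquad nr\geq H^2Z.
\]
They give $O(H^{3+\eps}/Z+H^{26/9+\eps})$ polynomials $f_F$ with $|a|\leq3H^2$, $|b|\leq2H^3$ and $\Delta\neq0$.
\end{lemma}

\begin{proof}
As $n^2\mid\Delta$, we may assume that $Q\leq n<2Q$ and $R\leq r<2R$, where $R\ll Q\ll H^3$ and $QR\gg H^2Z$.

\smallskip\noindent
{\bf Case 1} ($Q\geq H^{14/9}$). View $F$ as a binary form. It has discriminant $D\ll H^6/Q^2$, and $r\mid D$ by (\ref{fF}). Fix a representative $F_0=\ell_1\ell_2\ell_3$ of its class, factored over $\mathbb{C}$, and fix one of the $O(H^\eps)$ values of $r$. The first column $\mathbf x$ of a matrix carrying $F_0$ to $F$ is primitive, and $F_0(\mathbf x)=n$. The differences of the roots of $f_F$ are the three numbers $\pm\det(\ell_i,\ell_j)\ell_k(\mathbf x)$, with fixed signs. So $\mathbf x$ determines $f_F$.

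These differences are $O(H)$, and any two of the three linear forms have determinant of absolute value $|D|^{1/2}$. So $\mathbf x$ lies in a symmetric convex set of area $O(H^2|D|^{-1/2})$. Since $r\mid F_0(\mathbf x)$, and $F_0$ is nonzero modulo each prime dividing $r$, the vector $\mathbf x$ also lies in one of at most $3^{\omega(r)}$ lattices of index $r$. Each lattice has $O(1+H^2R^{-1}|D|^{-1/2})$ primitive vectors in the convex set. The sum over classes is $\ll H^\eps(H^6/Q^2+H^5/QR)$, as required.

\smallskip\noindent
{\bf Case 2} ($Q<H^{14/9}$). Here $R\gg H^{4/9}$. Fix a cutoff $W\geq\one$ of width $1$. The count is at most $\sum_{n,r}\cS(\mu_{n,r},W)$, where in each term we enlarge $H$ to $H_r:=Hr/R$. We apply Lemma~\ref{Poisson}. There are $O(Q)$ pairs $(n,r)$, so by (\ref{Axis}) the terms $\cA$ contribute $\ll H^\eps(H^5/QR+H^3/R)$.

Next write $\mu_{n,r}=r^{-1}\sum_{g\mid r}\nu_{n,\theta_g}$, where $\theta_g$ is the Ramanujan sum modulo $g$ at $u^2-12tv$. Summing over $v$ and evaluating two Gauss sums, we find that
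\[
\widehat\theta_g(k,j,l)=\frac1g\leg{-3N}g,\qquad N=kl-3j^2.
\]
Write $r=gh$ and $n=rn'$, and fix $h$ and $n'$. By our choice of $H_r$, the quantities $n/g$, $H_r^3/gn^2$ and $H_r^4/g^2n^2$ do not depend on $g$. The first governs the phase in Lemma~\ref{Explicit}, and the other two govern the arguments of $I_\infty$. Therefore
\[
\sum_m\cT_m(\nu_{n,\theta_g},W)=\frac{H_r^3}n\sum_{N\in\Z}b_N\leg{-3N}g,
\]
where $b_N$ is independent of $g$. We have $b_N\ll H^\eps$ by (\ref{Arch1}). Put $g_0:=2R/h$. By (\ref{Arch3}), we may assume that $|N|\leq N_0:=H^{\eps-4}(g_0Q)^2$.

The terms with $N=0$ contribute $O(H^{3+\eps}/R)$ in total. For the other terms we apply (\ref{HB}) to each sign of $N$. As there are $O(Q/R)$ values of $n'$, we obtain
\[
\frac{H^{3+\eps}}{R^2}\sum_h\Big(\frac{g_0^2Q}{H^2}+\frac{g_0^{5/2}Q^2}{H^4}\Big)\ll H^\eps\Big(HQ+\frac{R^{1/2}Q^2}H\Big)\ll H^{26/9+\eps}.\qedhere
\]
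\end{proof}

\section{Proofs}\label{SecProofs}

\subsection{Mellin transforms}
Let $\chi$ run over the finite order characters of $\A^\times/\Q^\times$, which correspond to primitive Dirichlet characters. Let $\ff$ be the conductor. Put $\chi(p):=\chi_p(p)$ if $p\nmid\ff$, and $\chi(p):=0$ otherwise. We use the measure $d^\times u=du/|u|$ on $\R^\times$, and we give $\Z_p^\times$ volume $1$. Define
\[
\cM^1_v(\Phi):=\int G_v(\Phi;u)\chi_v(u)|u|_v^s\,d^\times u,\qquad
\cM^2_v(\Phi):=\int I_v(\Phi;\eta,0)\chi_v(\eta)|\eta|_v^s\,d^\times\eta.
\]

At the real place we take $\Phi=\one$. For $|\re s-1|\leq1/10$, both transforms are holomorphic and bounded. We claim that on vertical lines in this range
\begin{equation}\label{Decay}
\int_{t_0\leq|\im s|\leq2t_0}|\cM^i_\infty|\,|ds|\ll t_0^{-1/6}\qquad(t_0\geq1).
\end{equation}
Each $\cM^i_\infty$ is a Fourier transform in the variable $\log|u|$ or $\log|\eta|$. By Plancherel's theorem, it suffices to show that a shift by $h\leq1$ changes the function being transformed by $O(h^{2/3})$ in $L^2$. For $i=1$, this follows from (\ref{Holder}) and bounded variation, and the argument works on any line $\re s>0$. For $i=2$, (\ref{Airy}) gives
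\[
I(\eta):=I_\infty(\one;\eta,0)=\frac{\sin4\pi\eta}{\pi\eta|\eta|}\int_{|y|\leq3|\eta|^{2/3}}\Upsilon(y)\,dy.
\]
Hence $I(\eta)\ll\min\{|\eta|^{-1/3},|\eta|^{-2}\}$ and $\eta I'(\eta)\ll\min\{|\eta|^{-1/3},|\eta|^{-1}\}$, which is enough. By the mean value property, (\ref{Decay}) also gives $\cM^i_\infty\ll(1+|s|)^{-1/6}$ in {\it the strip} $|\re s-1|\leq1/100$.

Now let $\varphi$ be $1$ or a piece at $p$. By Lemma~\ref{Pieces}(3), $G_p(\varphi;u)$ is invariant under fourth powers of units, and $I_p(\varphi;\eta,0)$ under sixth powers. So we need only consider characters with $\chi^{12}=1$. There are $O(\ff^\eps)$ of these with conductor $\ff$, and $\ff$ is squarefree up to a bounded factor. For $p\geq5$ and $s$ in the strip, Lemma~\ref{Explicit}, (\ref{Cubic}) and (\ref{Gp}) give
\begin{equation}\label{Basic}
\begin{gathered}
\cM^i_p(1)=[p\nmid\ff]+\chi(p)p^{-s}+O(p^{-5/4})\qquad(i=1,2),\\
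\cM^1_p(\nu_p)=\chi(p)p^{-s}+O(p^{-3/2}),\qquad\cM^2_p(\nu_p)=\overline\chi(p)^2p^{2s-3}+O(p^{-3/2}).
\end{gathered}
\end{equation}
Here we used that $I_p(1;\eta,0)=1$ when $v_p(\eta)\in\{0,1\}$, and that $I_p(\nu_p;\eta,0)=p^{-3}$ when $v_p(\eta)=-2$. For $p\leq3$, the functions $\cM^i_p(1)$ are bounded in the strip. For every piece at $p$ we have
\begin{equation}\label{Other}
\cM^1_p(\varphi)\ll L^\eps\sigma^{\re s/2}\quad(9/10\leq\re s\leq2),\qquad
\cM^2_p(\varphi)\ll L^\eps\beta B^{\re s-1}\quad(\text{in the strip}).
\end{equation}
The second bound follows from (\ref{LocalBound}). For the first, split the integral at $|u|_p=\sigma^{1/2}$. The smaller values of $u$ are estimated trivially. For the larger values, use that $(\tau,u)\mapsto f_{\tau,u}$ is at most three-to-one, with Jacobian $\pm u$.

Let $\varphi=\prod\varphi_p$ be a global piece. Fourier inversion on $\A^\times/\Q^\times$ gives
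\begin{equation}\label{Mellin}
\begin{split}
\cR_1(\varphi)&=\sum_\chi\frac1{2\pi i}\int_{(1+\delta)}H^{1+2s}\cM^1_\infty\prod_p\cM^1_p(\varphi_p)\,ds\qquad(0<\delta\leq1),\\
\cR_2(\varphi)&=\sum_\chi\frac1{2\pi i}\int_{(1-\delta)}H^{6-3s}\cM^2_\infty\prod_p\cM^2_p(\varphi_p)\,ds\qquad(0<\delta\leq1/100).
\end{split}
\end{equation}
To obtain the second formula, note that the same expression on the line $\re s=1+\delta$ equals $\cT_0(\varphi)$. By (\ref{Basic}), the product is $L(s,\chi)$ times an Euler product that converges in the strip, and this gives its continuation. Moving the line crosses one pole, at $s=1$ for $\chi=1$. The residue is $H^3\prod_v\int I_v(\eta,0)\,d\eta$, which equals $\widehat G(0)$ by (\ref{Inversion}).

For $\delta$ in the respective ranges, we deduce that
\begin{equation}\label{RBounds}
\cR_1(\varphi)\ll_\delta L^\eps H^{3+2\delta}\sigma^{(1+\delta)/2},\qquad\cR_2(\varphi)\ll_\delta L^\eps H^{3+3\delta}\beta q^{-2\delta}.
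\end{equation}
For the first bound, note that $\cM^1_p(1)=[p\nmid\ff](1-\chi(p)p^{-s})^{-1}$. For the second, use the convexity bound $L(s,\chi)\ll_\delta(\ff(1+|s|))^\delta$. The factor $p^\delta$ from a prime $p\mid\ff$ is absorbed by the error terms in (\ref{Basic}) if $\varphi_p$ is $1$ or has type 1. Otherwise it is absorbed by the factor $B^{-\delta}$ in (\ref{Other}).

\subsection{The sum over pieces}

\begin{proposition}\label{Total}
There is an absolute constant $\delta_0>0$ such that $\sum_\varphi|\cE(\varphi)|\ll H^{3-\delta_0}$.
\end{proposition}

\begin{proof}
Put $Z:=U^{1/120}$. We show that each of the following cases contributes $O(H^{3+\eps}/Z)$.

\smallskip\noindent
{\bf Case 1} ($\Lambda>H^2Z$). We bound the four terms of $\cE$ separately. If $\varphi(f)\neq0$ and $\Delta\neq0$, then $d\leq2H$, and $(a/d^2,b/d^3)$ is counted by Lemma~\ref{Tail} with $(H,Z)$ replaced by $(2H/d,Z/4)$. Summing over $d$ and using (\ref{Expansion}), we get $\sum|\cS^*(\varphi)|\ll H^{3+\eps}/Z$.

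By (\ref{Axis}), and (\ref{RBounds}) with $\delta=1$, we have $|\cA|+|\cR_1|\ll L^\eps(H^5\sigma+H^3\beta/q)$. Here $L>H^4Z^2$ and $L^\eps/q\ll q^{-1/2}L_0^{1/20}L^{-1/30}$. So both terms are acceptable, by (\ref{Sums}).

For $\cR_2$ we use (\ref{RBounds}) and (\ref{Sums}). Taking $\delta$ small, we see that the pieces with $L_0>Z^{60}$ contribute $O(H^{3+\eps}Z^{-2})$. The other pieces have $q\geq\Lambda L_0^{-1/2}\geq H^{7/4}$. Taking $\delta=1/100$, we see that they contribute $O(H^{3-1/200+\eps})$.

\smallskip\noindent
{\bf Case 2} ($\Lambda\leq H^2Z$ and $L_0>Z^{60}$). Here $L\leq H^{O(1)}$. By (\ref{Sums}), it suffices to show that
\begin{equation}\label{Case2}
\cE(\varphi)\ll H^{3+\eps}\big(\sigma L^{1/2}/Z+\beta Z^2\big).
\end{equation}
The terms $\cR_1$ and $\cR_2$ are $O(H^{3+\eps}\beta)$, by (\ref{RBounds}). Also $\cS-\cS^*\ll H^{1+\eps}\ll H^{3+\eps}\beta Z$. It remains to bound $\cS-\cA$.

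Suppose first that $L\leq H^4Z^2$. We use (\ref{Sandwich}) and Lemma~\ref{Poisson} with $\gamma=L^{1/2}/(H^2Z)$. By Lemma~\ref{Bounds}, only $O(H^\eps Z^2)$ values of $m$ matter, both for $\varphi$ and for its majorant $\mu$. Each contributes $O(H^{3+\eps}\beta)$. By (\ref{Axis}), we have $\cA(\mu,W^+-W^-)\ll H^\eps(\gamma H^5\sigma+H^3\beta)$. This gives (\ref{Case2}).

Suppose next that $L>H^4Z^2$. We apply the same lemmas to $\mu$ alone, with $\gamma=1$. Since $\Lambda^2\leq H^4Z^2$, we get $|\cS(\varphi)|+|\cA(\varphi)|\ll H^\eps(H^5\sigma+H^3\beta Z^2)$. This gives (\ref{Case2}), because $H^2<L^{1/2}/Z$.

\smallskip\noindent
{\bf Case 3} ($\Lambda\leq H^2Z$ and $L_0\leq Z^{60}$). Write $\varphi=z^{\omega(q)}\nu_q\rho$. Since $\sum_\rho L_0^{-1}$ converges, there are $O(Z^{60})$ choices of $\rho$. Each is $O(H^\eps)$ and has period at most $Z^{60}$. By Corollary~\ref{SmallRho}, the total is $O(H^{3+\eps}Z^{60}/U)$.
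\end{proof}

\subsection{The oscillating term}

\begin{lemma}\label{Theta}
The functions $\Sigma_w(n):=\sum_{|a|\leq n}(\cL(w;a)-\cL(w))$, for weights $w$ of order $\alpha$, extend to a bounded and equicontinuous family on $\Zh$. They satisfy $\Sigma_w(-1-n)=-\Sigma_w(n)$. The functions $\cL(w;a)$ are also equicontinuous on $\Zh$.
\end{lemma}

\begin{proof}
Put $h_p(a):=\int_{\Z_p}w(c_p(a,b))\,db$. For fixed $a$, the set of $b$ with $p^e\mid\Delta$ has measure $O(p^{-e/2})$, and $c_p\leq\max\{4,v_p(16\Delta)\}$. For $p\geq5$, the condition $c_p\neq1$ forces $\nu_p\neq0$. So $h_p(a)=1+O(p^{-2})$ and $\int|w(c_p)|^2\,db\ll1$, uniformly in $a$.

We have $c_p(a,b)=c_p(0,b)$ unless $2v_p(b)\geq v_p(a)-O(1)$. By the Cauchy--Schwarz inequality, it follows that $h_p(a)-h_p(0)\ll p^{O(1)-v_p(a)/4}$. Finally, $h_p(\lambda^4a)=h_p(a)$ for units $\lambda$. Thus $h_p-1$ is a linear combination of the constant $1$ and the functions $[p^e\mid a]\chi(a/p^e)$, where $\chi$ is a Dirichlet character modulo $p$ (modulo $16$ if $p=2$). The absolute values of the coefficients have sum $O(p^{-2})$.

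Multiplying out, we write $\cL(w;a)$ as a sum over squarefree $D$. The part belonging to $D$ is a combination of functions $[k\mid a]\chi(a/k)$, where the modulus of $\chi$ divides $8D$. Its coefficients have absolute sum $O(D^{\eps-2})$. Take one of these periodic functions, subtract its mean, and sum over $|a|\leq n$. The result is $O(D^{1/2+\eps})$, by the P\'olya--Vinogradov inequality (or by inclusion-exclusion, if $\chi$ is principal). It has the form $\Psi(n)-\Psi(-1-n)$ with $\Psi$ periodic. The mean of $\cL(w;a)$ is $\cL(w)$, and all the series converge uniformly in $a$, $n$ and $w$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
By (\ref{Expansion}) and Proposition~\ref{Total}, we have
\[
S_w(X)=\sum_\varphi\cA(\varphi)+\sum_\varphi\cR_1(\varphi)+\sum_\varphi\cR_2(\varphi)+O(H^{3-\delta_0}).
\]
Since $\NN(X)=4H^3\#\{a:|a|\leq3H^2\}+O(H^2)$, the first sum is
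\[
4H^3\sum_{|a|\leq3H^2}\cL(w;a)=\cL(w)\NN(X)+X^{1/2}\Theta_w(X)+O(H^2).
\]
The function $\Theta_w$ is bounded, by Lemma~\ref{Theta}.

For the other two sums we add up (\ref{Mellin}) over all pieces. This is permitted by the absolute bounds that gave (\ref{RBounds}). The local factors become $\cM^i_p:=\cM^i_p(1)+\sum\cM^i_p(\varphi)$, where the sum is over the pieces at $p$. By (\ref{Other}), types 2 and 3 contribute $O(p^{-5/4})$ in the strip. So (\ref{Basic}) gives
\[
\prod_p\cM^1_p=L(s,\chi)^{z+1}D_1(s,\chi),\qquad\prod_p\cM^2_p=L(s,\chi)L(3-2s,\overline\chi^2)^zD_2(s,\chi),
\]
on the respective lines. The $D_i$ are absolutely convergent Euler products in the strip, where they are holomorphic and $O(\ff^{-6/5})$.

Take $s=1$ and $\chi=1$. By (\ref{Inversion}), both numbers $(1-1/p)\cM^i_p$ equal $\iint w(c_p(f_{\tau,u}))\,d\tau\,du$. So $D_1(1,1)=D_2(1,1)=\mathfrak S(w)$. In the same way, both numbers $\cM^i_\infty$ equal the area of the region $\{(\tau,a):|a|\leq3,\ |\tau^3+a\tau|\leq2\}$. This area is
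\[
12\tau_0+2\int_{\tau_0}^2\Big(3+\frac2\tau-\tau^2\Big)\,d\tau=\sqrt{108}\,\kappa.
\]

Substitute $s=1+s'$ in the first integral and $s=1-s'$ in the second. We now apply the Selberg--Delange method \cite[Chapter II.5]{Ten}. Move both lines to $\re s'=1/\log H$. By (\ref{Decay}) and the bound for $D_i$, we may discard the characters with $\ff>(\log H)^{K'}$ and the range $|\im s'|>(\log H)^{K'}$. If $K'$ is large, this saves any required power of $\log H$.

For the remaining characters and heights, the classical zero-free region and Siegel's theorem \cite[Chapter 11]{MV} let us move the lines to $\re s'=-(\log H)^{-1/2}$. On the new contours the powers of the $L$-functions are $\ll_{K'}(\log H)^{O_\alpha(1)}$. So the only part that matters is a Hankel loop around $s'=0$. This loop is needed for $\chi=1$ in the first integral, and for $\chi^2=1$ in the second. We restore the discarded quadratic characters on the loop, at the same cost as before. The two integrands are then
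\[
H^{3+2s'}s'^{-z-1}g_1(s')\qquad\text{and}\qquad H^{3+3s'}s'^{-z-1}g_2(s'),
\]
where $g_i(s')=\sum_kg_{i,k}s'^k$ is holomorphic and bounded for $|s'|<1/100$. The nontrivial quadratic characters do not contribute to $g_2(0)$, because $L(s,\chi)$ has no pole. Therefore
\[
g_{1,0}=\sqrt{108}\,\kappa\,\mathfrak S(w),\qquad g_{2,0}=-2^{-z}g_{1,0}.
\]
Hankel's formula now gives
\[
\sum_\varphi\big(\cR_1(\varphi)+\cR_2(\varphi)\big)=H^3\sum_{k=0}^{K-1}\frac{g_{1,k}(2\log H)^{z-k}+g_{2,k}(3\log H)^{z-k}}{\Gamma(z+1-k)}+O\big(H^3(\log H)^{\re z-K}\big).
\]
Substituting $H=(X/108)^{1/6}$ and expanding, we obtain the asymptotic series and the value of $C_0(w)$.

Finally, suppose that $z$ is a nonnegative integer. Then the integrands are meromorphic in the strip, with a pole of order at most $z+1$ at $s'=0$ and no other poles. By the convexity bound and (\ref{Decay}), we may move the whole lines to $\re s'=-1/(100(z+1))$. This gives $H^3$ times a polynomial in $\log H$ of degree at most $z$, with a power saving. \qed

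\subsection{Proof of Corollary~\ref{Counts}}
If $w$ is completely multiplicative, then $S_w$, $\cL(w)$, $\cL(w;a)$ and $\Theta_w$ are the absolutely convergent sums of $w(m)$ against $\NN_m$, $P_{\Tam}(m)$, $P(m;a)$ and $\Theta_m$. Take $w(m)=m^{2+it}$, and extract coefficients by taking mean values over $t\in\R$. This gives $\Theta_m(X)\ll m^{-2}$. It also shows that the conclusions of Lemma~\ref{Theta} hold for $P(m;a)$ and for $\Sigma_m(n):=\sum_{|a|\leq n}(P(m;a)-P_{\Tam}(m))$.

Put $r_m:=X^{-1/2}(\NN_m(X)-P_{\Tam}(m)\NN(X))-\Theta_m(X)$ and $\ell:=\log\log X$. Write $m=2^em'$ with $m'$ odd, and take $w(m)=y^em'^{2+it}$ with $|y|\leq2$. Theorem~\ref{Main} gives $\sum_mr_mw(m)\ll(\log X)^{\re y-1}$, uniformly in $y$ and $t$. Taking mean values over $t$ and over the circle $|y|=R$, we get
\[
r_m\ll m'^{-2}R^{-e}\int_{-\pi}^{\pi}\exp\big(\ell(R\cos\phi-1)\big)\,d\phi.
\]
The choice $R=1/\ell$ proves (2). The choices $R=\exp(\pm\ell^{-1/2})$ give $r_m\ll m'^{-2}\ell^{-1/2}\exp(-|e-\ell|/\sqrt\ell)$. Hence $\sum_m|r_m|\ll1$, which proves (1).

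For (3), it suffices to show that $\Sigma_m$ is not identically zero. Indeed, $\Sigma_m$ is continuous on $\Zh$ and changes sign under $n\mapsto-1-n$, and every open set contains infinitely many positive integers.

Suppose that $\Sigma_m=0$, and put $Q_k(a):=P(k;a)+P(k;-a)$, with $Q_k:=0$ if $k$ is not an integer. Then $Q_m(a)=2P_{\Tam}(m)$ for all $a\in\Z$, and hence for all $a\in\Zh$. Choose distinct primes $p_1,\dots,p_{e+1}\equiv1\pmod4$, and choose $a\in\Zh$ so that $-3a$ is a nonresidue modulo each of them. At these primes, the curves $E(\pm a,b)$ have good reduction for every $b$.

Let $a^{(l)}$ be obtained from $a$ by replacing its $p_i$-component by $p_i$ for each $i\leq l$. At such a prime, the curves $E(\pm a^{(l)},b)$ have Tamagawa number $2$ if $p_i^2\mid b$, and $1$ otherwise. So $Q_m(a^{(l)})$ is a convex combination of $Q_m(a),Q_{m/2}(a),\dots,Q_{m/2^l}(a)$ with positive coefficients. By induction on $l$, we get $Q_{m/2^l}(a)=2P_{\Tam}(m)$ for all $l\leq e+1$. For $l=e+1$ this says that $P_{\Tam}(m)=0$. However, $P_{\Tam}(m)\geq\delta_5(m)\prod_{p\neq5}\delta_p(1)>0$. This contradiction proves (3). \qed

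\end{document}
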